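\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,textcomp}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[equation]{Example}
\newtheorem{rema}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\bk}{\bar k}
\newcommand{\bX}{\bar X}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
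\DeclareMathOperator{\mult}{mult}

\title[Classification of actions on blown-up quadrics]{Equivariant birational classification of quadric threefolds blown up along a twisted quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a form, over a field $k$ of characteristic zero, of the blow-up of a smooth quadric threefold along a twisted quartic. We show that, apart from explicit exceptions, a finite group action on $X$ is determined up to equivariant birational equivalence by Pfister forms attached to the elementary abelian $2$-subgroups. Over $\C$, it follows that two groups acting with invariant Picard rank one, on any two such threefolds, are conjugate in the Cremona group as soon as they are isomorphic. We also extend the rigidity and linearisation theorems of Malbon and Pinardin to every $k$, where a new obstruction to linearisation appears.
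\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero, with algebraic closure $\bk$. A smooth projective $k$-variety $X$ belongs to the family \textnumero2.21 if $\bX=X_{\bk}$ is the blow-up $\pi\colon\bX\to Q$ of a smooth quadric $Q\subset\p^4$ along a twisted quartic $C_4$. For a finite subgroup $G\subset\Aut(X)$, we write $H\subset G$ for the subgroup preserving each of the two extremal contractions of $\bX$. Our starting point is the following result of Malbon and Pinardin.

\begin{theo}[{\cite[Theorems 1.2 and 1.3]{MP}}]\label{theo:MP}
Suppose that $k=\C$ and $\Pic^G(X)\cong\Z$. Each of $G$-superrigidity, $G$-rigidity and $G$-solidity of $X$ is equivalent to $G\cong\fA_5\times\Z_2$. Each of linearisability and projective linearisability is equivalent to the absence of a subgroup $\Z_2^3$ in $G$.
\end{theo}

This theorem compares an action with the linear ones, but it does not say when two actions are birational to each other. We address that question over an arbitrary $k$, and extend both halves of Theorem~\ref{theo:MP} along the way.

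Unless stated otherwise, maps are defined over $k$. The threefold $X$ is \emph{$G$-solid} if it is not $G$-birational to a $G$-Mori fibre space over a base of positive dimension. When $\Pic^G(X)\cong\Z$, it is \emph{$G$-superrigid} if every $G$-birational map to a $G$-Mori fibre space is an isomorphism, and \emph{$G$-rigid} if this holds up to $G$-birational self-maps of $X$. The action is \emph{projectively linearisable} if it is birational to an action on $\p^3$, and \emph{linearisable} if the latter can be chosen to come from a four-dimensional representation over $k$. The word \emph{stably} allows multiplication by projective spaces with trivial action. The trivial group counts as an elementary abelian $2$-group. We prove three theorems.

\begin{theo}\label{theo:rigid}
Let $X$ be in the family \textnumero2.21 over $k$, and let $G\subset\Aut(X)$ be finite with $\Pic^G(X)\cong\Z$. The following are equivalent.
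\begin{enumerate}
\item $G$ is isomorphic to $\fA_5$ or to $\fA_5\times\Z_2$,
\item $X$ is $G$-superrigid,
\item $X$ is $G$-rigid,
\item $X$ is $G$-solid.
\end{enumerate}
\end{theo}

\begin{theo}\label{theo:class}
Let a finite group $G$ act faithfully on two threefolds $X$ and $X'$ in the family \textnumero2.21 over $k$. Assume that $G$ embeds in $\GL_3(k)$ and does not contain $\fA_5$. If $G$ contains $\fS_4$, assume also that $H$ is the same for both actions. The following are equivalent.
\begin{enumerate}
\item $X$ and $X'$ are $G$-birational,
\item $X$ and $X'$ are stably $G$-birational,
\item\label{cond:fix} for every elementary abelian $2$-subgroup $E\subset G$, the fixed loci $X^E$ and $(X')^E$ have rational points over the same field extensions of $k$.
\end{enumerate}
\end{theo}

Condition \eqref{cond:fix} is a finite check. To $E\cong\Z_2^r$ we attach an explicit $(3-r)$-fold Pfister form $\varphi_E(X)$, and the condition says that $\varphi_E(X)\cong\varphi_E(X')$ for all $E$. The embedding in $\GL_3(k)$ always exists when $k$ is $\mathbb R$ or $\C$.

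\begin{coro}\label{coro:main}
\leavevmode
\begin{enumerate}
\item Let $k=\C$. If $G$ contains neither $\fS_4$ nor $\fA_5$, all faithful actions of $G$ on all members of the family \textnumero2.21 are $G$-birational. Any two finite groups acting faithfully with invariant Picard rank one on members of this family are conjugate in $\mathrm{Cr}_3(\C)$ if and only if they are isomorphic.
\item Over any $k$, every member of the family \textnumero2.21 is birational to a quadric, and its birational class determines and is determined by a $3$-fold Pfister form.
\end{enumerate}
\end{coro}

\begin{theo}\label{theo:lin}
Let $X$ be in the family \textnumero2.21 over $k$, and let $G\subset\Aut(X)$ be finite. Exclude the case $G=H\cong\fS_4$. The following are equivalent.
\begin{enumerate}
\item the action is linearisable,
\item the action is projectively linearisable,
\item every elementary abelian $2$-subgroup of $G$ fixes a $k$-point of $X$, the group $G$ embeds in $\GL_3(k)$, and $G$ does not contain $\fA_5$.
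\end{enumerate}
\end{theo}

The excluded case does not occur if $G$ exchanges the two contractions, as it does in Theorem~\ref{theo:MP}. We treat that case, and pairs of actions of a group $G\supset\fS_4$ with different subgroups $H$, only up to stable equivalence. The condition on $\GL_3(k)$ cannot be removed from Theorem~\ref{theo:class} or from Theorem~\ref{theo:lin}, by Examples~\ref{exam:lin} and~\ref{exam:class}.

For the trivial group, Theorem~\ref{theo:lin} recovers the rationality criterion of Kuznetsov and Prokhorov for this family \cite[Theorem 1.2]{KP}, and Corollary~\ref{coro:main} extends it to threefolds without rational points. Pfister forms were used in the equivariant geometry of quadrics by Hassett and Tschinkel \cite{HT}. Like its complex counterpart, Theorem~\ref{theo:rigid} rests on the work of Pinardin and Zhang \cite{PZ}.

\section{Birational models of $X$}

Put $\Gamma=\mathrm{Gal}(\bk/k)$. The group $\cG=G\times\Gamma$ acts semilinearly on $\bX$. Results quoted over $\C$ hold over $\bk$ by the Lefschetz principle. We write $\zeta_n$ for a primitive $n$-th root of unity.

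\subsection{The automorphism group of $\bX$}

\begin{theo}[{\cite{Mal}; see \cite[Theorems 1.1 and 2.1, Section 4.3]{MP}}]\label{theo:aut}
We have $\Aut(\bX)=\Aut(Q,C_4)\times\langle\tau\rangle$, where the involution $\tau$ exchanges the two contractions and $\Aut(Q,C_4)$ is one of
$$\PGL_2,\qquad \Gm\rtimes\Z_2,\qquad \Z_2^2,\qquad \mathbb G_a\rtimes\Z_2,\qquad \Z_2,\qquad 1.$$
If $T\subset\Aut(Q,C_4)$ is a one-dimensional torus, there are coordinates in which $C_4$ is the standard Veronese curve, $T$ acts by $t_\eta\colon x_i\mapsto\eta^ix_i$,
$$Q=\{s^2x_0x_4-x_1x_3+(1-s^2)x_2^2=0\},\qquad s\ne0,\pm1,$$
and $\tau$ is induced by the map $[x_0':\dots:x_4']$ given by
$$[x_1^2-x_0x_2:s(x_1x_2-x_0x_3):s^2(x_2^2-x_0x_4):s(x_2x_3-x_1x_4):x_3^2-x_2x_4].$$
The normaliser of $T$ is generated by $T$, $\tau$ and $B\colon x_i\mapsto x_{4-i}$.
\end{theo}

We also use the classical description of $C_4$ as a hyperplane section of the Veronese surface. View $\p^4$ as the space of traceless symmetric $3\times3$ matrices $A$, and $C_4$ as the locus of rank one. Then $\Aut(\p^4,C_4)=\SO_3$ acts by conjugation. The entries of the adjugate matrix $A^*$ form a basis of the quadrics through $C_4$, so
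$$Q=\{\tr(\theta A^*)=0\}$$
for a symmetric matrix $\theta$, unique up to scaling. This matrix is invertible, since otherwise the quadratic form $\tr(\theta A^*)$ has rank at most four. The two contractions of $\bX$ are given by $A$ and $A^*$. Their hyperplane classes add up to $-K_{\bX}$, so the product of an entry of $A$ with an entry of $A^*$ is an anticanonical section.

If $G$ does not contain $\fA_5$, we are in one of three cases.
\begin{enumerate}
\item[(I)] $\Aut(Q,C_4)\cong\Z_2^2$, or $H$ is isomorphic to $\fA_4$ or $\fS_4$. Then $\cG$ normalises a Klein four-group $K\subset\Aut(Q,C_4)$.
\item[(II)] $\theta$ is not semisimple, and $G$ is an elementary abelian $2$-group.
\item[(III)] $\cG$ normalises a one-dimensional torus $T\subset\Aut(Q,C_4)$.
\end{enumerate}
Indeed, a semisimple $\theta$ commutes with a Klein four-group in $\SO_3$, so the last three groups of Theorem~\ref{theo:aut} fall under (II). The group $\Gm\rtimes\Z_2$ falls under (III). For $\PGL_2$, the product decomposition is canonical, so $G$ projects to a group of $k$-points of a form of $\PGL_2$. If this projection is $\fA_4$ or $\fS_4$, we are in case (I). If it is trivial, take any maximal torus defined over $k$. Otherwise it has a non-trivial cyclic normal subgroup, and we take the unique maximal torus containing that subgroup.

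\subsection{Three birational maps}

A \emph{flag model} is a birational map from $\bX$ onto a smooth divisor of bidegree $(1,1)$ in $\p^2\times\p^2$, whose components are given by three-dimensional subspaces $V_\pm\subset H^0(\bX,-K_{\bX})$ such that $\cG$ preserves the set $\{V_+,V_-\}$. For $\Aut(Q,C_4)=\PGL_2$, the map in the next lemma was obtained by computer in \cite[Proposition 3.15]{MP}.

\begin{lemm}\label{lemm:klein}
In case \textup{(I)}, there is a flag model. The set $\bX^K$ consists of two points $p_\pm$, and $\cG$ permutes the spaces $V_\pm$ as it permutes these points.
\end{lemm}

\begin{proof}
We may take $K\subset\SO_3$ diagonal. The matrix $\theta$ is an invertible eigenvector of $K$, so $\theta=\diag(\theta_1,\theta_2,\theta_3)$. Let $(i,j,l)$ run through the cyclic permutations of $(1,2,3)$, and put
$$a_i=A_{ii},\qquad z_i=A_{jl},\qquad z_i^*=A^*_{jl}=z_jz_l-a_iz_i.$$
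Then $Q$ is given by $\sum a_i=\sum\theta_i(a_ja_l-z_i^2)=0$. As $Q$ is smooth, $Q^K$ consists of two distinct diagonal matrices, and both are invertible. Let $p_+=\diag(\alpha_i)$ be one of them, and put $\beta_i=\theta_i/\alpha_i$. Then $p_-=\diag(\beta_i)$ also lies on $Q$. It differs from $p_+$, since otherwise the line $\sum a_i=0$ would be tangent to the conic $\sum\theta_i/a_i=0$. Thus $\theta_i=\alpha_i\beta_i$, where $\alpha,\beta$ are independent and $\sum\alpha_i=\sum\beta_i=0$. Define
$$y_i^+=\alpha_jz_jz_l^*-\alpha_lz_lz_j^*,\qquad y_i^-=\beta_jz_jz_l^*-\beta_lz_lz_j^*,\qquad V_\pm=\langle y_1^\pm,y_2^\pm,y_3^\pm\rangle.$$

The $z_i$ and the $z_i^*$ span the one-dimensional $K$-eigenspaces of linear forms on the two quadrics. Hence $\cG$ permutes the nine lines spanned by their products. Grouping these by their $K$-characters, we see that $\cG$ permutes the three planes $\langle z_jz_l^*,z_lz_j^*\rangle$. At $p_+$, the $z_i$ are local coordinates and $z_i^*=-\alpha_iz_i$ to first order. So $y_i^+$ is, up to scaling, the only element of its plane vanishing to order at least three at $p_+$. The same holds for $y_i^-$ and $p_-$. This proves the assertion about $\cG$.

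Now put $w_i=z_jz_l/z_i$ and $t_i=z_i^*/z_i=w_i-a_i$. Since $w_jw_l=z_i^2$, the equations of $Q$ become
\begin{equation}\label{eq:wt}
\sum w_i=\sum t_i,\qquad \sum w_i(\theta_jt_l+\theta_lt_j)=\sum\theta_it_jt_l.
\end{equation}
For general $t$, these linear equations have a solution with $w_1w_2w_3\ne0$, and such a $w$ comes from some $z$. Thus $[t]\colon Q\dashrightarrow\p^2$ is dominant. With the vector products $\xi^+=\alpha\times t$ and $\xi^-=\beta\times t$, we have $y_i^\pm=z_jz_l\xi_i^\pm$. Eliminating the right-hand sides of \eqref{eq:wt} gives
$$\sum w_i\bigl(\theta_jt_l^2+\theta_lt_j^2+(\theta_j+\theta_l-\theta_i)t_jt_l\bigr)=0.$$
Since $\theta_i=(\alpha_j+\alpha_l)(\beta_j+\beta_l)$, the bracket equals $\xi_i^+\xi_i^-$. Multiplying by $z_1z_2z_3$, we get $\sum y_i^+y_i^-=0$.

It remains to recover a general point of $Q$ from $([y^+],[y^-])$. We have
$$\sum\alpha_iy_i^+z_i=\sum\beta_iy_i^-z_i=0.$$
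These two linear equations in $z$ are independent, because $y_i^+/y_i^-$ is a non-constant function of $t_j/t_l$. They determine $[z]$, hence $[\xi^\pm]$, and hence $[t]=[\xi^+\times\xi^-]$. The first equation in \eqref{eq:wt} fixes the scale of $t$ relative to $z$, and finally $a=w-t$.
\end{proof}

The next map is modelled on the link centred at a singular conic in \cite{KP} and \cite[Lemma 4.3]{MP}.

\begin{lemm}\label{lemm:polar}
In case \textup{(II)}, there is a flag model.
\end{lemm}

\begin{proof}
The matrix $\theta$ has a unique isotropic eigenline $\bk v$. Indeed, if its nilpotent part has rank two, then $\theta$ has only one eigenline, and this line is isotropic. Otherwise the nilpotent part is $vv^T$ with $v$ isotropic, and all eigenvectors lie in $v^\perp$. Let $V_+$ and $V_-$ be spanned by the entries of $(v^TA^*v)\,Av$ and of $(v^TAv)\,A^*v$, respectively.

A semilinear automorphism of $(Q,C_4)$ preserves $[\theta]$, hence $[v]$, and hence each of $V_\pm$. Let $r$ be a square root of $\theta$ that is a polynomial in $\theta$. The map $A\mapsto rA^*r$ is a birational involution of $Q$ with graph $\bX$. It lifts to an automorphism of $\bX$ exchanging the two contractions, and also $V_+$ and $V_-$. Therefore $\cG$ preserves $\{V_+,V_-\}$.

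Put $x=Av$ and $y=A^*v$. Then $x\cdot y=(v\cdot v)\det A=0$. For general $A\in Q$ we have $v\cdot y\ne0$, since $\theta$ is not proportional to $vv^T$. Suppose that $A'$ gives the same $[x]$ and $[y]$, and scale it so that $A'v=x$. As $Ay$ and $A'y$ are multiples of $v$, some matrix $A'-A-c\,vv^T$ kills both $v$ and $y$. It is therefore a multiple of $ww^T$, where $w=v\times y$. Since it is traceless and $w\cdot w=-(v\cdot y)^2\ne0$, it vanishes. So $A$ and $A'$ have the same image under the projection from $[vv^T]\in Q$, which is birational. Thus $A\mapsto([x],[y])$ is birational onto $\{x\cdot y=0\}$.
\end{proof}

The third map is taken from the proof of \cite[Lemma 4.10]{MP}. We only add its compatibility with $\Gamma$.

\begin{lemm}\label{lemm:torus}
In case \textup{(III)}, the functions
$$p_0,p_1=\frac{x_2}{x_1}\pm\frac{x_2'}{x_1'},\qquad q_0,q_1=\frac{x_2}{x_3}\pm\frac{x_2'}{x_3'}$$
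map $\bX$ birationally onto the affine quadric $(1-s)p_0q_0+(1+s)p_1q_1=2$. The element $t_\eta$ multiplies $p_i$ by $\eta$ and $q_i$ by $\eta^{-1}$, the involution $\tau$ changes the signs of $p_1,q_1$, and $B$ exchanges $p_i$ and $q_i$. The group $\cG$ permutes the lines spanned by these four functions through a subgroup of
$$\langle(p_0\,q_0)(p_1\,q_1),\ (p_0\,p_1)(q_0\,q_1)\rangle\cong\Z_2^2.$$
\end{lemm}

\begin{proof}
Set $x_2=1$, $a=x_1$, $b=x_3$, $c=x_1'/x_2'$ and $d=x_3'/x_2'$. On $Q$ we have $x_2'=1-ab$, so that
$$x_0b=a-\frac{c(1-ab)}s,\qquad x_4a=b-\frac{d(1-ab)}s,\qquad x_0x_4=1-\frac{1-ab}{s^2}.$$
Hence $a,b,c,d$ generate the function field and satisfy $abcd=ab+cd-s(ad+bc)$. This is the stated equation, and the formulas for $t_\eta,\tau,B$ follow from Theorem~\ref{theo:aut}.

The $x_i$ and $x_i'$ are the $T$-eigenforms on the two quadrics, ordered by weight. So $\cG$ preserves the pair of planes $\langle p_0,p_1\rangle$, $\langle q_0,q_1\rangle$. It normalises the centraliser $T\times\langle\tau\rangle$ of $T$, so it permutes the four eigenlines of that group. It also preserves the equation, and hence the partition into the pairs $\{p_i,q_i\}$.
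\end{proof}

\subsection{Normal forms over $k$}

Let $L$ be a quadratic \'etale $k$-algebra, with conjugation $u\mapsto\bar u$ and norm one torus $T_L$. For a non-degenerate hermitian form $h$ on a free $L$-module $M$ of rank three, let $W_h\subset R_{L/k}\p(M)$ be the threefold of isotropic lines. For $c\in(k^*)^3$, put
$$W(L,c)=\{c_1u_1\bar u_1+c_2u_2\bar u_2+c_3u_3\bar u_3=0\}\subset R_{L/k}\p^2.$$
Its chart $u_3=1$ is an affine quadric. The torus $S=T_L^3/T_L\cong T_L^2$ acts diagonally on $W(L,c)$, and conjugation of the coordinates is an involution $\iota$ inverting $S$. Let $\varepsilon_i\in S[2]$ be the change of sign of $u_i$. We call an action on $W(L,c)$ \emph{standard} if $G=G_0$ or $G=G_0\rtimes\langle\iota\rangle$, where $G_0\subset S(k)$ is isomorphic to $\Z_n$ or $\Z_n\times\Z_2$.

\begin{lemm}\label{lemm:diag}
Let $G$ act on $(M,h)$ by $L$-linear or antilinear similitudes, and faithfully on $W_h$. Suppose that the subgroup $G_0$ of linear elements is isomorphic to $\Z_n$ or $\Z_n\times\Z_2$, and that all other elements are involutions. Suppose also that $M$ is an orthogonal sum of $G$-stable free submodules on each of which $G_0$ acts by scalars. Then the action is standard in a suitable basis.
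\end{lemm}

\begin{proof}
If $G=G_0$, diagonalise $h$ on each summand. Otherwise take $\iota\in G\setminus G_0$. Then $M=M^\iota\otimes L$, and $\iota$ has multiplier $\pm1$. If the multiplier were $-1$, the form $h$ would be alternating on the three-dimensional space $M^\iota$, hence degenerate. So $h$ is symmetric and $k$-valued on $M^\iota$, and we diagonalise it on the $\iota$-fixed part of each summand.
\end{proof}

Let $\fS\cong\fS_4$ be the group of signed permutation matrices of size three, modulo $\pm1$.

\begin{prop}\label{prop:normal}
If $G$ does not contain $\fA_5$, its action on $X$ is birational to an action of one of the following types.
\begin{enumerate}
\item[(a)] A standard action.
\item[(b)] The action of a subgroup of $\fS\times\langle\iota\rangle$ containing $\fA_4$ on $W(L,(1,1,1))$. Here $H$ is isomorphic to $\fA_4$ or $\fS_4$, and an element $g\iota^e$, with $g\in\fS$, belongs to $H$ if and only if $g$ has sign $(-1)^e$.
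\item[(c)] $G=\langle\rho\rangle\cong\Z_n$ acts on the $k$-vector space $F\oplus k$ by $\rho(u,t)=(\eta u,t)$. Here $F=k(\eta)$ is quadratic over $k$, and $\bar\eta=-\eta^{\pm1}$.
\item[(d)] $G$ is cyclic or dihedral, with rotation subgroup $\langle\rho\rangle\cong\Z_n$, and acts on the quadric $\{q=1\}$ by isometries of a non-degenerate four-dimensional quadratic space $(U,q)$. The eigenvalues of $\rho$ are $\pm\eta^{\pm1}$, and $\cG$ permutes its four eigenlines transitively.
\end{enumerate}
In \textup{(c)} and \textup{(d)}, $\eta$ is a primitive $n$-th root of unity, $4\mid n$ and $n>4$. The group $G$ embeds in $\GL_3(k)$ if and only if the type is not \textup{(d)}. The type depends only on $k$ and on the abstract group $G$.
\end{prop}

\begin{proof}
In cases (I) and (II), take a flag model. Let $L$ be the \'etale algebra of the $\Gamma$-set $\{V_+,V_-\}$. Then $M=(V_+^\vee\oplus V_-^\vee)^\Gamma$ is a free $L$-module of rank three. By Hilbert's Theorem 90, a multiple of the bilinear equation of the model descends to a hermitian form $h$ on $M$. Thus $X$ is $G$-birational to $W_h$, and $G$ acts on $M$ by linear or antilinear similitudes.

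Suppose that $G$ is elementary abelian. A linear involution has eigenspaces of dimensions one and two on each of $V_\pm^\vee$. They descend to a $G$-stable orthogonal decomposition of $M$ into free modules of ranks one and two. The group $G_0$ is diagonalisable over $\bk$, so it embeds in $\Z_2^2$. If $G_0\cong\Z_2^2$, its three involutions give three mutually orthogonal summands of rank one. In all cases Lemma~\ref{lemm:diag} gives type (a).

Suppose that $H\supset\fA_4$. The group $\fA_4$ acts $L$-linearly, and $K$ splits $M$ into three orthogonal lines as above. An element $g$ of order three permutes them cyclically. Its multiplier $\mu\in k$ satisfies $\mu^3=1$, so $\mu g$ is an isometry of order three. Hence $W_h\cong W(L,(1,1,1))$, with $\fA_4\subset\fS$. The centraliser of $\fA_4$ in $\PGL_3(\bk)$ has order three, so the normaliser of $\fA_4$ in $\Aut(W_h)$ contains $\fS\times\langle\iota\rangle$ with index one or three. Since $G/\fA_4$ is a $2$-group, Sylow's theorem conjugates $G$ into $\fS\times\langle\iota\rangle$. The exponent of $\iota$ records the action on $\{p_+,p_-\}$. Here $\theta=1$ and $p_\pm=\diag(1,\zeta_3^{\pm1},\zeta_3^{\mp1})$, and these points are exchanged by $\tau\colon A\mapsto A^*$ and by the odd permutations. This gives type (b).

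In case (III), Lemma~\ref{lemm:torus} descends in the same way to a model $\{q=1\}\subset U$. Here $U$ is a hermitian module of rank two over the \'etale algebra $L$ of the pair $\langle p_0,p_1\rangle,\langle q_0,q_1\rangle$. This model is a chart of $W_h$ for $M=U\perp\langle-1\rangle$. We have $G_0=G\cap(T\times\langle\tau\rangle)$, and the other elements of $G$ are involutions inverting $G_0$. If $G_0\subset T$, or if $\Gamma$ preserves each plane $\langle p_i,q_i\rangle$, Lemma~\ref{lemm:diag} applies.

Otherwise, the character of $G_0$ on $p_1$ is Galois conjugate to the character on $p_0$ or to its inverse. So the character on $p_0$ is faithful, and $G_0$ is generated by one element $\rho=t_\eta\tau$. Both $\eta$ and $-\eta$ have the same order $n$ as $\rho$, which forces $4\mid n$. If $n=4$, then $\rho^2=-1$ on $U$. Thus $q$ is hermitian over $k[\rho]\cong k[x]/(x^2+1)$, and Lemma~\ref{lemm:diag} applies with this algebra in place of $L$.

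Let $n>4$. If $\cG$ is transitive on the four eigenlines, we have type (d). If not, then $G=G_0$, and the two $\Gamma$-orbits split $U$ into isotropic planes $U_1\oplus U_2$. On one of them, say $U_1$, the eigenvalues of $\rho$ are $\eta$ and $-\eta^{\pm1}$, and they are Galois conjugate. So $U_1\cong k(\eta)$. The projection $\{q=1\}\to U_1$ is generically an affine line bundle over a generically free base. By Hilbert's Theorem 90, we obtain type (c).

In type (a), if $G_0$ has exponent $n$, then $T_L(k)$ contains an element of order $n$. Hence $\zeta_n+\zeta_n^{-1}\in k$, and $G$ acts faithfully on $L\oplus k$. Groups of types (b) and (c) visibly embed in $\GL_3(k)$. In type (d), the eigenvalues of $\rho$ in any faithful $k$-representation of $G$ are permuted faithfully by the group of exponents $\{\pm1,\pm1+n/2\}\cong\Z_2^2$. This requires at least four eigenvalues. Finally, $\eta+\eta^{-1}\notin k$ in type (c), and only groups of type (b) contain $\fA_4$. So the type depends only on $G$ and $k$.
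\end{proof}

\subsection{Fixed points on $X$}

The following argument is due to Koll\'ar and Szab\'o \cite[Appendix]{RY}.

\begin{lemm}\label{lemm:down}
Let $E$ be an elementary abelian $2$-group, and let $Z\dashrightarrow Z'$ be an $E$-equivariant rational map from a smooth variety to a projective one. If $E$ fixes a $k$-point of $Z$, it fixes a $k$-point of $Z'$.
\end{lemm}

\begin{proof}
Blow up the fixed point and restrict the map to the exceptional divisor. This divisor has a fixed $k$-point, because $E$ is diagonalisable over $k$. Conclude by induction on the dimension.
\end{proof}

An \emph{$m$-fold Pfister form} is a tensor product of $m$ binary forms $\langle1,a\rangle$. We use the following facts from \cite[Chapter X]{Lam}. An isotropic Pfister form is hyperbolic, so a Pfister form is isotropic over the same fields as any subform of more than half its dimension. By the subform theorem, two $m$-fold Pfister forms that are isotropic over the same extensions of $k$ are isometric.

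\begin{prop}\label{prop:pfister}
For every $E\cong\Z_2^r$ in $\Aut(X)$, there is a unique $(3-r)$-fold Pfister form $\varphi_E=\varphi_E(X)$ that is isotropic over an extension $k'/k$ exactly when $X^E(k')\ne\emptyset$. For a standard action of $E$ on $W(L,c)$, it is given by
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
E\cap S&1&\langle\varepsilon_3\rangle&S[2]\\ \hline
\varphi_E&\nu\otimes\langle1,c_1c_2,c_1c_3,c_2c_3\rangle&\nu\otimes\langle1,c_1c_2\rangle&\nu
\end{array}
\end{equation}
where $\nu=\langle1\rangle$ if $\iota\in E$, and $\nu$ is the norm form of $L$ otherwise.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:normal} and Lemma~\ref{lemm:down}, it suffices to treat standard actions. Put $L_0=k$ if $\iota\in E$, and $L_0=L$ otherwise. If $L_0\otimes k'$ is not a field, then $\nu$ is isotropic over $k'$ and the whole torus $S$ fixes a $k'$-point. If it is a field, the fixed $k'$-points are the isotropic lines over this field that lie in an eigenspace of $E\cap S$. They exist if and only if $\nu\otimes\langle c_1,c_2,c_3\rangle$, $\nu\otimes\langle c_1,c_2\rangle$ or $\nu$, respectively, is isotropic over $k'$. Each of these is similar to a subform of more than half the dimension of the listed Pfister form.
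\end{proof}

For $r=3$ we get the anisotropic form $\langle1\rangle$, which is the obstruction in Theorem~\ref{theo:MP}.

\section{Equivariant rigidity}

In this section we prove Theorem~\ref{theo:rigid}. The normal forms dispose of all groups except the icosahedral ones.

\begin{prop}\label{prop:notsolid}
If $G$ does not contain $\fA_5$, then $X$ is not $G$-solid.
\end{prop}

\begin{proof}
In types (a) and (b), the map $[u_1\bar u_1:u_2\bar u_2:u_3\bar u_3]$ sends the model onto a line, and its general fibres are closures of $S$-orbits. Types (c) and (d) arise only in case (III). There, $([p_0:p_1],[q_0:q_1])$ descends to a map onto a surface whose general fibres are closures of $T$-orbits. These maps are equivariant and have geometrically rational general fibres. After an equivariant resolution, the relative $G$-minimal model program over $k$ ends with a $G$-Mori fibre space over a base of positive dimension.
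\end{proof}

\subsection{Superrigidity for icosahedral groups}

\begin{prop}\label{prop:super}
If $G$ contains $\fA_5$ and $\Pic^G(X)\cong\Z$, then $X$ is $G$-superrigid.
\end{prop}

Here $H\cong\fA_5$ acts irreducibly on $\p^4$. Over $\bk$, the quadric $Q$ contains a second invariant twisted quartic $C_4'$, and two invariant rational curves $C_8,C_8'$ of degree $8$. Let $\sigma$ and $\sigma'$ be the $H$-equivariant birational involutions of $Q$ given by the quadrics through $C_4$ and $C_4'$. We quote \cite[Proposition 6.1, Remark 6.16, Lemmas 6.9, 6.17, 6.18 and 8.3]{PZ}, in the form in which they are assembled in \cite[Section 3.2]{MP}.

\begin{theo}\label{theo:PZ}
Let $\cM_Q$ be a mobile $H$-invariant linear system on $Q$, with $\lambda\cM_Q\sim_\Q-K_Q$.
\begin{enumerate}
\item A non-canonical centre of $(Q,\lambda\cM_Q)$ is a point in an orbit of length five, one of $C_4,C_4',C_8,C_8'$, or a curve of degree $10$ disjoint from $C_4$.
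\item If it is a point $p$, then $\mult_p(\lambda\cM_Q)>2$.
\item The involution $\sigma$ exchanges $C_4'$ and $C_8$. The curves $\sigma(C_8')$ and $\sigma'(C_8)$ have degree $16$, and $\sigma'$ is an isomorphism at the generic point of $C_8$.
\end{enumerate}
\end{theo}

In \cite{MP}, the two orbits of length five are excluded together, using that $\tau$ exchanges them. Over $k$, each orbit may be $\cG$-invariant; see Example~\ref{exam:real}. We therefore have to exclude a single orbit.

\begin{lemm}\label{lemm:five}
In Theorem~\ref{theo:PZ}, suppose that $\mult_{C_4}(\lambda\cM_Q)=1$. Then no point of an orbit of length five is a non-canonical centre.
\end{lemm}

\begin{proof}
Suppose otherwise, and let $m>2$ be the multiplicity of $\lambda\cM_Q$ at these points. They span $\p^4$, so we take them as the coordinate points. Then $Q=\{\sum_{i<j}c_{ij}y_iy_j=0\}$, and all $c_{ij}$ are non-zero by double transitivity. The standard Cremona involution maps $Q$ onto the cubic
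$$Z=\Bigl\{\sum_{i<j}c_{ij}\prod_{l\ne i,j}y_l=0\Bigr\},$$
and is an isomorphism on the torus $y_1\cdots y_5\ne0$. Each section $Z\cap\{y_i=0\}$ is reduced and irreducible, and is the transform of the exceptional divisor of the blow-up of the $i$-th point. In particular $Z$ is normal. A form $f$ of degree $n$, with multiplicity $\mu$ on $Q$ at the five points, has strict transform $f(1/y)\prod y_i^{n-\mu}$, of degree $4n-5\mu$. So the strict transform of $\lambda\cM_Q$ has class $\mathcal O_Z(12-5m)$, where $0\le12-5m<2$.

The orbits of $H$ on $C_4$ have lengths $12$, $20$, $30$ and $60$. Hence the invariant divisor of degree $20$ cut on $C_4$ by $y_1\cdots y_5$ is reduced. The five quartics $\prod_{l\ne i}y_l$ therefore have no common zero on $C_4$, and the image of $C_4$ in $Z$ has degree $16$. The transform of $\lambda\cM_Q$ is mobile and has multiplicity $1$ along this curve. Intersecting two general members with a hyperplane gives
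$$16\le3(12-5m)^2<12,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:super}]
Let $\cM$ be a mobile $G$-invariant linear system on $X$, with $\lambda\cM\sim_\Q-K_X$. By the Noether--Fano inequality \cite[Theorem 3.2.6]{CS}, whose proof is the same over $k$, it suffices to show that $(\bX,\lambda\cM)$ is canonical. Put $\cM_Q=\pi_*\cM$. We have $\mult_{C_4}(\lambda\cM_Q)=1$. So $\pi$ is crepant, and $C_4$ is not a non-canonical centre of $(Q,\lambda\cM_Q)$. Points are excluded by Lemma~\ref{lemm:five}. For the other curves we follow \cite[Lemmas 3.11--3.13]{MP}, replacing $\tau$ by any $\gamma\in\cG$ that exchanges the two contractions.

Let $C$ be such a centre and $\widetilde C\subset\bX$ its strict transform, so that $\mult_{\widetilde C}(\lambda\cM)>1$. Then $-K_{\bX}\cdot\widetilde C<(-K_{\bX})^3=28$, which excludes the curves of degree $10$. The curve $\pi(\gamma\widetilde C)$ is again a non-canonical centre, and it has the same degree as $\sigma(C)$. This excludes $C_8'$. It also shows that if one of $C_4'$ and $C_8$ is a centre, then both are. Let $m,m'>1$ be the multiplicities of $\lambda\cM_Q$ along them. We have $\lambda\sigma'_*\cM_Q\sim_\Q-(2-m)K_Q$, so $m<2$. After rescaling to the class $-K_Q$, this system has multiplicity $m'/(2-m)>1$ along the curve $\sigma'(C_8)$ of degree $16$. This contradicts Theorem~\ref{theo:PZ}.
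\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:rigid}]
By Theorem~\ref{theo:aut}, condition (1) holds exactly when $G$ contains $\fA_5$. Proposition~\ref{prop:super} gives (1)$\Rightarrow$(2), the implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are formal, and Proposition~\ref{prop:notsolid} gives (4)$\Rightarrow$(1).
\end{proof}

\section{Birational classification}

We now prove Theorem~\ref{theo:class}. Most of the work concerns standard actions.

\subsection{Standard actions}

The shears below are those of \cite[Proposition 4.11]{MP}, written over $L$.

\begin{lemm}\label{lemm:shear}
Consider a standard action on $W(L,c)$, with inclusion $j\colon G_0\to S(k)$. Let $j'\colon G_0\to S(\bk)$ be an embedding that agrees with $j$ on $G_0[2]$. Then $j'$ takes values in $S(k)$, and some birational self-map of $W(L,c)$ commuting with $\iota$ conjugates $j$ to $j'$.
\end{lemm}

\begin{proof}
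On the chart $u_3=1$, consider the maps
$$(u_1,u_2)\mapsto(u_1u_2/\bar u_2,\ u_2),\qquad (u_1,u_2)\mapsto(\bar u_1,u_2),$$
and those obtained by exchanging the indices. They commute with $\iota$ and normalise $S=T_L^2$. The automorphisms they induce on $S$ generate the kernel $\Delta$ of $\GL_2(\Z)\to\GL_2(\mathbb F_2)$, which acts trivially on $S[2]$.

The group $G_0$ is generated by $G_0[2]$ and an element $\rho$ of maximal order $n$. Identify the torsion of $S(\bk)$ with $(\Q/\Z)^2$, and write $j(\rho)=w/n$ and $j'(\rho)=w'/n$ with primitive vectors $w,w'\in\Z^2$. If $n$ is even, then $w\equiv w'\pmod2$ by hypothesis. If $n$ is odd, we can choose the lifts so that this holds. Now $\SL_2(\Z)$ is transitive on primitive vectors, and the stabiliser of $w$ surjects onto the stabiliser of its class in $\SL_2(\mathbb F_2)$. Hence $w'\in\Delta w$.
\end{proof}

\begin{prop}\label{prop:standard}
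Two standard actions of $G$ that satisfy condition \eqref{cond:fix} of Theorem~\ref{theo:class} are $G$-birational.
\end{prop}

\begin{proof}
Let the models be $W(L,c)$ and $W(L',c')$. By hypothesis, they have the same forms $\varphi_E$.

\emph{Step 1. Suppose that $L$, $G_0$ and, if present, $\iota\in G$ are the same for both.} Put $I=\langle\iota\rangle$ and $L_0=k$ if $\iota\in G$, and put $I=1$ and $L_0=L$ otherwise. Let $\nu$ be as in \eqref{eq:table} for $E=I$. We regard diagonal forms as hermitian forms over $L_0$, meaning quadratic forms if $L_0=k$. By Jacobson's theorem \cite[Chapter 10, \S1]{Sch}, such a form $\psi$ is determined by the quadratic form $\nu\otimes\psi$; for split $L_0$ it is determined by its rank. Isometries over $L_0$ commute with $I$. We distinguish three cases.

If $G_0[2]\cong\Z_2^2$, permute the coordinates so that the two embeddings of $G_0$ agree on $G_0[2]$. By Lemma~\ref{lemm:shear}, we may assume that they are equal. Scale so that $c_3=c_3'=1$. The forms $\varphi_{I\times\langle\varepsilon_2\rangle}$ and $\varphi_{I\times\langle\varepsilon_1\rangle}$ show, by Witt cancellation, that $\langle c_i\rangle\cong\langle c_i'\rangle$ over $L_0$ for $i=1,2$. A diagonal change of coordinates identifies the two actions.

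In the other two cases $G_0$ is cyclic. Lemma~\ref{lemm:shear} and a permutation of the coordinates let us assume that it acts in both models by $\diag(1,1,\chi)$, for the same character $\chi\colon G_0\to T_L(k)$.

If $|G_0|$ is even, scale so that $c_3=c_3'=1$. Then
\begin{equation}\label{eq:cancel}
\varphi_I\cong\varphi_{I\times\langle\varepsilon_3\rangle}\perp\nu\otimes\langle c_1,c_2\rangle.
\end{equation}
Hence $\langle c_1,c_2\rangle\cong\langle c_1',c_2'\rangle$ over $L_0$, and the two actions are isomorphic.

If $|G_0|$ is odd, scale so that $c_1c_2c_3$ and $c_1'c_2'c_3'$ are squares. Then $\varphi_I\cong\nu\perp\nu\otimes\langle c_1,c_2,c_3\rangle$, so we may identify the two ternary forms over $L_0$. For a non-isotropic vector $e\in L_0^3$, consider the action in which $G_0$ acts by $\chi$ on $e$ and trivially on $e^\perp$. Our two actions are of this kind, for vectors $e$ and $e'$. Orthogonal vectors give birational actions, by Lemma~\ref{lemm:shear}. For a general vector $f$, the planes spanned by $e,f$ and by $e',f$ are non-degenerate. Their normal vectors $g,g'$ give a chain $e\perp g\perp f\perp g'\perp e'$. This completes Step 1.

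\emph{Step 2. Suppose that $G$ is not an elementary abelian $2$-group.} Then $G$ has an element whose order $p$ is $4$ or an odd prime. In both models, $G_0$ is the centraliser of this element. Moreover $T_L(k)$ contains an element of order $p$, so $L$ is $k\times k$ if $\zeta_p\in k$, and $k(\zeta_p)$ otherwise. The same holds for $L'$. By Hilbert's Theorem 90, any given element of $G\setminus G_0$ becomes $\iota$ after rescaling the coordinates. So Step 1 applies.

\emph{Step 3. Suppose that $G\cong\Z_2^r$.} Put $\Lambda=k^*/k^{*2}\times\mathrm{Hom}(G,\{\pm1\})$. Let $d,a,b\in\Lambda$ have characters $\chi_d,\chi_a,\chi_b$ generating $\mathrm{Hom}(G,\{\pm1\})$. Denote by $Y(d;a,b)\subset\p^4$ the diagonal quadric with diagonal $G$-action whose coefficients and characters are
$$1,\quad a,\quad ad,\quad b,\quad bd.$$
It is the closure of the chart $u_3=1$ of $W(k[\sqrt{-d}],(a,b,1))$, with $G\subset S[2]\times\langle\iota\rangle$. Every standard action of $G$ arises in this way. Passing to the chart $u_1=1$ shows that $Y(d;a,b)$ is $G$-birational to $Y(d;a,ab)$. Reordering the five coordinates gives
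$$Y(d;a,b)\cong Y(d;b,a)\cong Y(d;ad,b)\cong Y(ab;a,ad).$$
Of these four substitutions, the first three generate the stabiliser of $d$ in $\GL_3(\mathbb F_2)$. This is a maximal subgroup, and it does not contain the fourth. Hence the $G$-birational class of $Y(d;a,b)$ is unchanged by every substitution in $\GL_3(\mathbb F_2)$. We use this to normalise the characters in both models.

If $r=3$, make $(\chi_d,\chi_a,\chi_b)$ a fixed basis. If $r=2$, make $\chi_d$ trivial and $(\chi_a,\chi_b)$ a fixed basis. In either case $G_0=S[2]$ and $\varphi_{G_0}$ determines $L$, so Step 1 applies.

If $r=1$, make $\chi_d$ trivial and $\chi_a=\chi_b$. Then $G=\langle\varepsilon_3\rangle$ acts by $-1$ on the affine quadric $\{\psi=-1\}$, where $\psi=\nu\otimes\langle c_1,c_2\rangle$. By \eqref{eq:cancel}, the form $\psi$ is determined by $\varphi_1$ and $\varphi_G$.

If $r=0$, we have $\varphi_1=\langle1,d\rangle\otimes\langle1,a\rangle\otimes\langle1,b\rangle$. By the chain equivalence theorem \cite[Chapter X, \S1]{Lam}, two such presentations are joined by a chain in which consecutive ones share a slot. We may move the shared slot to the position of $d$, and then Step 1 applies. This last case is also a known result on Pfister neighbours \cite{AO}.
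\end{proof}

\subsection{The remaining types}

\begin{proof}[Proof of Theorem~\ref{theo:class}]
Clearly (1) implies (2), and (2) implies (3) by Lemma~\ref{lemm:down}, applied over each extension of $k$. Assume (3). By Proposition~\ref{prop:normal}, the two actions have the same type, which is not (d). Type (a) is Proposition~\ref{prop:standard}.

In type (b), the form $\varphi_K$ determines $L$. The homomorphism $G\to\fS=\Aut(\fA_4)$ is the conjugation action on $\fA_4$, so it is unique up to conjugacy in $\fS$. The exponent of $\iota$ is then determined by $H$. So the two models are isomorphic.

In type (c), we must show that the choice of the primitive root $\eta$ does not matter. Write $\bar\eta=-\eta^e$ with $e=\pm1$, and put $R=R_{F/k}\Gm$. Let $T'\subset R$ be $\Gm$ if $e=1$, and $T_F$ if $e=-1$. Since $T'$ is rational, the action is birational to translation by $(\eta,1)$ on $R\times T'$. Consider the automorphisms
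$$\Phi(u,t)=(u,\,tu\bar u^e),\qquad \Psi(u,t)=(ut,\,t).$$
We have $\eta\bar\eta^e=-\eta^2$, so $\Psi^m\Phi^2(\eta,1)=(\eta',\eta^4)$ with $\eta'=\eta^{1+4m}$. If $\eta'$ is primitive, a power of $\Phi^2$ sends this to $(\eta',1)$. Together with inversion, this reaches every primitive $n$-th root of unity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:main}]
Over $\C$, type (d) does not occur and $\varphi_E$ depends only on the rank of $E$. So Theorem~\ref{theo:class} settles the groups containing neither $\fS_4$ nor $\fA_5$. The other groups act only on the threefold with $\Aut(Q,C_4)=\PGL_2$. There, each of $\fS_4$, $\fS_4\times\Z_2$ and $\fA_5\times\Z_2$ gives a single conjugacy class of subgroups with invariant Picard rank one \cite[Corollary 2.2]{MP}. Part (2) is the case $G=1$ of Propositions~\ref{prop:normal} and~\ref{prop:pfister} and Theorem~\ref{theo:class}.
\end{proof}

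For stable equivalence, the assumptions on $\fS_4$ and $\fA_5$ are not needed. We use twisting and reduction to a Sylow subgroup, as is done for quadrics in \cite{DR} and \cite[Section 4]{CTZ}.

\begin{prop}\label{prop:stable}
Let $G$ act faithfully on $X$ and $X'$ in the family \textnumero2.21, and suppose that a Sylow $2$-subgroup $P\subset G$ embeds in $\GL_3(k)$. Then conditions \textup{(2)} and \textup{(3)} of Theorem~\ref{theo:class} are equivalent.
\end{prop}

\begin{proof}
One direction is Lemma~\ref{lemm:down}. Assume (3). Let $V$ be a faithful representation of $G$, and let $X_V$ be the generic fibre of $(X\times V)/G\to V/G$. It is a member of the family over $k(V)^G$. By Theorem~\ref{theo:class} for $P$, the threefolds $X_V$ and $X'_V$ become birational over $k(V)^P$, an extension of odd degree. By Springer's theorem, $\varphi_1(X_V)\cong\varphi_1(X'_V)$. So $X_V$ and $X'_V$ are birational by Corollary~\ref{coro:main}, and $X\times V$ is $G$-birational to $X'\times V$. The no-name lemma lets us replace $V$ by a trivial representation.
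\end{proof}

\section{Linearisation}

This section proves Theorem~\ref{theo:lin}. We begin with the obstructions, and then obtain the linearisations from the classification.

\subsection{Obstructions}

The first lemma is the vanishing of the Amitsur group; compare \cite[Section 4.1]{MP}.

\begin{lemm}\label{lemm:amitsur}
Every $\cG$-invariant class in $\Pic(\bX)$ comes from a $G$-linearised line bundle on $X$. In particular, a projectively linearisable action on $X$ is linearisable.
\end{lemm}

\begin{proof}
If $\cG$ exchanges the contractions, the invariant classes are the multiples of $K_X$. Otherwise $\pi$ is $\cG$-equivariant, and the canonical bundles of $\bX$, of $Q$ and of $\p^4$ give linearised bundles on $X$ that generate $\Pic(\bX)$. An equivariant birational map to $\p^3$ is therefore given by a subrepresentation of the space of sections of a linearised bundle.
\end{proof}

\begin{rema}
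This completes the classification for groups containing $\fA_5$. If the invariant Picard rank is one, birational actions are isomorphic by Theorem~\ref{theo:rigid}. If it is two, then $G\cong\fA_5$, and by Lemma~\ref{lemm:amitsur} the threefold $X$ is $G$-birational to the unique invariant quadric in the five-dimensional absolutely irreducible representation. So these actions form a single class.
\end{rema}

Now take an action of type (d). Let $Y\subset\p(U\oplus k)$ be the closure of $\{q=1\}$, and let $\Sigma=Y\cap\p(U)$. The central involution $z=\rho^{n/2}$ acts on $U$ by $-1$, so $Y^z=\Sigma$. The fixed points of $\rho$ on $\Sigma_{\bk}$ are the four eigenlines, and they form one $\cG$-orbit. The next lemma is in the spirit of the incompressible divisors of the Burnside formalism; see \cite{KT}.

\begin{lemm}\label{lemm:sigma}
Let $f\colon Z\dashrightarrow Y$ be a $G$-birational map with $Z$ smooth. Let $D\subset Z$ be a $G$-invariant, geometrically irreducible and geometrically rational surface fixed pointwise by $z$. Then $f$ maps $D$ birationally onto $\Sigma$. Consequently, an action of type \textup{(d)} is not linearisable.
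\end{lemm}

\begin{proof}
The map $f$ is defined at the generic point of $D$. The image of $D_{\bk}$ is an irreducible $\cG$-invariant subvariety of $\Sigma_{\bk}$, so it is not a point. Suppose that it is a curve. This curve is rational and $\rho$ acts non-trivially on it, so $\rho$ has exactly two fixed points on its normalisation. Their images form a $\cG$-invariant set of one or two of the four fixed points, which is impossible. Hence $D$ dominates $\Sigma$, and the two surfaces define the same valuation.

In particular, $Z$ contains at most one such $D$. If $G$ acts faithfully on $\p(V)$ with $\dim V=4$, then $z$ has two non-zero eigenspaces in $V$. Blowing up both of their projectivisations produces two such surfaces. So $\p(V)$ is not $G$-birational to $Y$.
\end{proof}

\subsection{Construction of the linearisations}

\begin{proof}[Proof of Theorem~\ref{theo:lin}]
Conditions (1) and (2) are equivalent by Lemma~\ref{lemm:amitsur}. Assume (1). An elementary abelian $2$-group acting linearly on $\p^3$ fixes a $k$-point, so it fixes a $k$-point of $X$ by Lemma~\ref{lemm:down}. The group $G$ does not contain $\fA_5$, since an action of $\fA_5$ without fixed points on a smooth quadric threefold is not linearisable over $\bk$ \cite[Corollary 1.4]{PZ}. By Lemma~\ref{lemm:sigma} and Proposition~\ref{prop:normal}, $G$ embeds in $\GL_3(k)$.

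Assume (3). Type (d) is then excluded, and type (c) is already linear.

In type (b), the algebra $L$ is split, because $K$ fixes a $k$-point. Since $\Z_2^3$ has no fixed point, $\iota\notin G$. So $G\cong\fA_4$, or $G\cong\fS_4$ with $H\cong\fA_4$, and in both cases $G\subset\fS$. The model is then the projectivisation of an equivariant vector bundle over $\p^2=\p(V)$, where $V$ is a three-dimensional representation of $\fS$. By the no-name lemma, both the model and $V$ are $G$-birational to $\p^2\times\p^1$.

In type (a), it suffices to find a model that is a smooth quadric in $\p^4$, with a linear action and a fixed $k$-point, and to project from that point. If $G_0$ is not cyclic, it contains $S[2]$. Then \eqref{eq:table} shows that $G=G_0$ and that $L$ is split. So $S$ fixes a $k$-point at infinity of the quadric chart. If $G_0$ is cyclic, consider the standard action on $u_1\bar u_1+u_2\bar u_2=1$ in which $G_0$ acts on $u_1$ only. It fixes the point $(0,1)$, and it is birational to the given action by Proposition~\ref{prop:standard}.
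\end{proof}

\begin{coro}\label{coro:stablelin}
Suppose that a Sylow $2$-subgroup of $G$ embeds in $\GL_3(k)$. The action on $X$ is stably linearisable if and only if every elementary abelian $2$-subgroup fixes a $k$-point.
\end{coro}

\begin{proof}
Necessity follows from Lemma~\ref{lemm:down}. Conversely, the action of the Sylow subgroup is linearisable by Theorem~\ref{theo:lin}. As in Proposition~\ref{prop:stable}, Springer's theorem shows that $\varphi_1(X_V)$ is isotropic, so $X_V$ is rational. Hence $X\times V$ is $G$-birational to $\p^3\times V$, and the no-name lemma concludes.
\end{proof}

\subsection{Examples}

\begin{exam}\label{exam:real}
Take $\theta=1$ and the real structure $A\mapsto\bar A^*$. It exchanges the contractions, commutes with $\fA_5\subset\SO_3(\mathbb R)$, and fixes both points $p_\pm=\diag(1,\zeta_3^{\pm1},\zeta_3^{\mp1})$. The resulting real threefold is rational and $\fA_5$-superrigid, and the action is stably linearisable.
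\end{exam}

\begin{exam}\label{exam:lin}
Let $m\ge3$ be odd and $k=\Q(\zeta_m)$. In the coordinates of Theorem~\ref{theo:aut}, take $s=3i/4$ and $\eta=i\zeta_m$, where $i^2=-1$. Since $s^2$, $\eta s$ and $\eta^2$ lie in $k$, the threefold $X$ and the automorphism $\rho=t_\eta\tau$ are defined over $k$. The group $G=\langle\rho,B\rangle$ is dihedral of order $8m$. As $i\notin k$, the Galois group exchanges $p_0$ and $p_1$, so the action has type (d). The Sylow $2$-subgroup $\langle\rho^m,B\rangle$ embeds in $\GL_2(\Q)$ and fixes the point $[5:0:3:0:5]$. Thus every elementary abelian $2$-subgroup fixes a $k$-point and the action is stably linearisable, but it is not linearisable. It becomes linearisable over $k(i)$.
\end{exam}

\begin{exam}\label{exam:class}
In Example~\ref{exam:lin} with $m=5$, consider the two actions of $G$ given by $\eta=i\zeta_5$ and $\eta'=i\zeta_5^2$. They satisfy conditions (2) and (3) of Theorem~\ref{theo:class}. We claim that they are not birational. Otherwise, Lemma~\ref{lemm:sigma} gives a $G$-birational map $\Sigma\dashrightarrow\Sigma'$, and some surface is obtained from both $\Sigma$ and $\Sigma'$ by blowing up $\cG$-orbits.

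On each of these surfaces, count the geometric fixed points of $\rho$ at which one eigenvalue is $-1$ and the other is one of $\pm\zeta_5^{\pm1}$. This set of points is $\cG$-invariant. At the four fixed points, the eigenvalues are $(-1,\zeta_5^{\pm2})$ on $\Sigma$ and $(-1,\zeta_5^{\pm1})$ on $\Sigma'$, so the counts are $0$ and $4$. Blowing up a fixed point with eigenvalues $(a,b)$ replaces it by fixed points with eigenvalues $(a,b/a)$ and $(a/b,b)$. This changes the count by $0$ or $2$. Every orbit of fixed points maps onto the four fixed points of $\Sigma$ or $\Sigma'$, so its length is divisible by four. The count is therefore constant modulo $8$, a contradiction.
\end{exam}

\end{document}
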